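\documentclass[a4paper,twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Two-sided double commutator bounds for a multiband Bose-Einstein condensate: flat band superfluid density beyond the Bogoliubov approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work, we bound the superfluid density of a flat band Bose-Einstein condensate (BEC) from above and below, with no Bogoliubov approximation and no projection onto the flat band. We first put the double commutator method in a variational form, which gives the mean-field superfluid weight $D_{\rm MF}$ for any number of bands. We then consider inversion symmetric lattices in which the repulsion vanishes on the condensate state. For this class we prove that the exact weight obeys $D_{\rm MF}/(1+U/\Delta)\le D\le D_{\rm MF}$ at every density, coupling and volume, where $U$ is the largest two-body coupling and $\Delta$ is the band gap. The proof rests on a selection rule: the current cannot create two bosons of opposite momenta in the same band. As applications, we obtain a two-band model with a nonzero superfluid density in every direction of the plane, and a Tasaki lattice model with a sharp threshold at one particle per two cells. For the latter, at high enough filling, we prove that the stiffness survives when the thermodynamic limit is taken at a fixed phase twist. A compressible version is treated in the limit of large filling.
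\end{abstract}

\maketitle

\section{Introduction}

Flat bands support localized eigenstates \cite{Sutherland}, ferromagnetism \cite{Tasaki}, and superconductivity governed by the quantum metric \cite{Peotta}. A single particle cannot move in such a band. Any superfluid density must therefore come from the interaction, and there is no bandwidth in comparison with which the interaction is weak.

For fermions, several results go beyond mean-field theory. Sum rules give upper bounds on the stiffness \cite{Hazra,Mao}. Gao, Han and Khalaf observed that lower bounds become accessible in frustration-free models, whose ground state minimizes every term of the Hamiltonian, and computed such bounds numerically \cite{Gao}. Herzog-Arbeitman, Khalaf and Han then proved that the BCS value is exact in quantum geometric nesting models \cite{HKH}. Both works treat Hamiltonians projected onto the flat band, and both send the twist to zero before the volume goes to infinity. The proof in Ref.~\cite{HKH} needs an interaction built from squares of Hermitian one-body operators that annihilate the ground state. The models below are not of that form.

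For bosons, the superfluid density of a flat band condensate has been calculated mainly in mean-field and Bogoliubov theory \cite{Huber,You,Julku,Julku2,Iskin}. Building on Ref.~\cite{SOC}, Zhang estimated the normal density of a two-band BEC from one double commutator and one excitation gap \cite{Zhang}. For a continuum flat band he found a superfluid density that is nonzero along one axis, assuming that a single mode dominates and that the mean-field state is the ground state. Huhtinen, D\"urrnagel, Peri and Huber treated multiband Bose-Hubbard models \cite{Huhtinen}. They found a positive term set by a condensate quantum metric, together with a fluctuation term that can have either sign. These calculations do not bound the error of the approximation, so they do not establish that the exact superfluid density is nonzero.

In this article, we supply such bounds for a class of flat band condensates with any number of bands. Our main result, Eq.~(\ref{main}), places the exact superfluid weight between two values of one closed formula. The upper value uses the bare couplings $U$, and the lower value uses the screened couplings $U\Delta/(U+\Delta)$. All bands are kept, and the interaction may exceed the band gap. Our second result, Eq.~(\ref{thermo}), bounds the energy of a finite twist in an infinite system. We are not aware of an earlier lower bound of either kind for a flat band BEC.

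Section \textbf{II} contains the definitions and the f-sum rule. The general bounds are proved in Sec.~\textbf{III} and applied to two lattices in Sec.~\textbf{IV}. Section \textbf{V} collects the results and their limitations.

\section{f-sum rule and superfluid weight}

In this section, we define the superfluid weight and evaluate the f-sum rule in a condensate.

\subsection{normal density and superfluid density}

We consider $N\ge2$ bosons on a periodic lattice with $\Omega$ cells and $M$ orbitals per cell, and write $n=N/\Omega$. A phase twist $\theta$ over a length $L$ in the direction $\mathbf e$ shifts the momentum by $A=\theta/L$ \cite{Fisher}. The Hamiltonian is $H=H_0+H_{\rm int}$, with
\begin{align}\label{H}
&H_0=\sum_{\alpha\beta\mathbf k}h_{\alpha\beta}(\mathbf k+A\mathbf e)\,c^\dag_{\alpha\mathbf k}c_{\beta\mathbf k},\notag\\
&H_{\rm int}=\frac12\sum_{ab}U_{ab}\,c_a^\dag c_b^\dag c_bc_a=\sum_{i<j}v_{ij}.
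\end{align}
Here $a,b$ run over all orbitals of the lattice and $i,j$ over the particles. The couplings $U_{ab}=U_{ba}$ are translation invariant, and $v$ multiplies a two-particle wave function by $U_{ab}$.

The total velocity is $J=\partial_AH_0$ and the weight of the f-sum rule is $W=\partial_A^2H_0$. Unless a twist is mentioned, all operators are taken at $A=0$. As in Ref.~\cite{Zhang}, the superfluid weight $D=n\rho_s/(m\rho)$ of a ground state $|0\rangle$ is
\begin{align}\label{D}
\Omega D=\langle0|W|0\rangle-2\sum_{\omega_{l0}>0}\frac{|\langle l|J|0\rangle|^2}{\omega_{l0}},
\end{align}
where $\omega_{l0}$ are the exact excitation energies. The second term is the contribution of the normal density. When the ground state is unique, $\Omega D$ is the second derivative of the ground state energy with respect to $A$.

\subsection{f-sum rule in a condensate}

We make the following assumption on the bands.

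\textbf{(A1)} The matrix $h(\mathbf k)$ is smooth. Its lowest eigenvalue $\epsilon(\mathbf k)\ge0$ is nondegenerate, with $\epsilon(0)=0$. All its other eigenvalues are at least $\Delta>0$.

A flat band has $\epsilon\equiv0$. Let $h_0=h(0)$, let $u$ be the normalized lowest eigenvector at $\mathbf k=0$, and let a prime denote the derivative along $\mathbf e$ at that point. In the gauge $u^\dag u'=0$, the quantum metric is $g=u'^\dag u'$.

We denote by $\phi$ the one-particle state with zero momentum and orbital vector $u$, and by $\Phi=\phi^{\otimes N}$ the condensate. An orbital vector $\eta\perp u$ also stands for the corresponding zero-momentum state. We define
\begin{align}
\Phi_\eta=\sum_{i=1}^N\phi^{\otimes(i-1)}\otimes\eta\otimes\phi^{\otimes(N-i)},
\end{align}
so that $\langle\Phi_\zeta|\Phi_\eta\rangle=N\zeta^\dag\eta$ and $H_0\Phi_\eta=\Phi_{h_0\eta}$.

Differentiating $hu=\epsilon u$, with $\epsilon'=0$, gives $h'u=-h_0u'$ and $u^\dag h''u=\epsilon''+2u'^\dag h_0u'$. Therefore
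\begin{align}\label{fsum}
&J\Phi=-H_0\Phi_{u'},\notag\\
&\langle\Phi|W|\Phi\rangle=N\epsilon''+2\langle\Phi_{u'}|H_0|\Phi_{u'}\rangle .
\end{align}

We will use the parallel sum $P\!:\!Q$ of two nonnegative matrices \cite{AD}, which is $PQ/(P+Q)$ for numbers. In general,
\begin{align}\label{par}
x^\dag(P\!:\!Q)x&=\min_y\,[(x-y)^\dag P(x-y)+y^\dag Qy]\notag\\
&=x^\dag Px-x^\dag P(P+Q)^{-1}Px .
\end{align}
Here and below, an inverse is taken on the range of the operator. The minimizer $y=(P+Q)^{-1}Px$ obeys $Qy=P(x-y)$, and the minimum equals $y^\dag Qx$.

\section{double commutator method for any number of bands}

In this section, we first derive a mean-field formula and then bound its error.

\subsection{variational form}

Let $\Phi$ be a stationary point of the mean-field energy. We let the condensate adjust to the twist through the product state $e^{iAX}\Phi$, where $iX=\sum_j(|\eta\rangle\langle\phi|-|\phi\rangle\langle\eta|)_j$. To second order, its energy changes by
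\begin{align}
\frac{A^2}{2}\langle\Phi|W+2i[J,X]+[X,[H,X]]|\Phi\rangle .
\end{align}
Using $iX\Phi=\Phi_\eta$ and Eq.~(\ref{fsum}), and minimizing over $\eta$, we obtain
\begin{align}\label{MF}
&\frac{D_{\rm MF}}{n}=\epsilon''+2\min_{\eta\perp u}[(u'-\eta)^\dag h_0(u'-\eta)+\mathcal G(\eta)],\notag\\
&\mathcal G(\eta)=\frac{1}{2N}\langle\Phi|[X,[H_{\rm int},X]]|\Phi\rangle .
\end{align}
No excitation gap has to be computed, and no single mode has to dominate.

This derivation needs a band gap only at the condensate momentum, so it also covers the continuum model of Ref.~\cite{Zhang}. In the notation of that paper, $h_0=\Delta_0$ on the upper band, $u'$ is real, and $\mathcal G=G_2({\rm Re}\,\eta)^2$. Then Eq.~(\ref{MF}) reproduces its result $D_{\rm MF}=2ng\Delta_0G_2/(\Delta_0+G_2)$. For an on-site repulsion and a uniform density, it gives the condensate term of Ref.~\cite{Huhtinen}.

The same continuum model shows why a lower bound is needed. For any smooth $\chi$ of compact support, the spinor
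\begin{align}
e^{-iA\mathbf e\cdot\mathbf r}\big(\partial_x\chi-\partial_y\chi,\;-\partial_x\chi-\partial_y\chi\big)
\end{align}
is a zero mode of its twisted one-particle Hamiltonian. If $N$ bosons occupy such states with disjoint supports, their contact energy vanishes too. For repulsive couplings, the exact ground state energy of that model is thus zero at every twist and density, although $D_{\rm MF}$ can be positive. This is a continuum version of the localized ground states of Ref.~\cite{Huber}.

\subsection{bounds on the exact superfluid weight}

We now add two assumptions.

\textbf{(A2)} All $U_{ab}\ge0$, and $U_{ab}=0$ whenever $\phi$ is nonzero on both $a$ and $b$, including the case $a=b$.

\textbf{(A3)} The model has an inversion symmetry $I$, with $I^2=1$. It permutes the orbitals up to phases and preserves $U_{ab}$. On Bloch states it reverses $\mathbf k$ and acts by a constant unitary matrix, also called $I$, with $Ih(\mathbf k)I=h(-\mathbf k)$.

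By (A2), $H\ge0$ and $H\Phi=0$, so $\Phi$ is an exact ground state. The interaction still matters, because a twist pushes the particles into orbitals where the condensate repels them. This repulsion is measured by the diagonal $M\times M$ matrix
\begin{align}\label{G}
G_{\alpha\alpha}=(N-1)\sum_bU_{ab}|\phi_b|^2,
\end{align}
where $a$ is any orbital of type $\alpha$. We define $G_*$ and $v_*$ like $G$ and $v$, but with the screened couplings
\begin{align}
U_{*,ab}=\frac{U_{ab}\Delta}{U_{ab}+\Delta}.
\end{align}
Note that $Gu=G_*u=0$.

Our main result is the following. \emph{Under (A1)--(A3), for every $N\ge2$, $\Omega$ and $\mathbf e$, the exact superfluid weight of $\Phi$ satisfies}
\begin{align}\label{main}
u'^\dag(h_0\!:\!G_*)u'\le\frac{D-n\epsilon''}{2n}\le u'^\dag(h_0\!:\!G)u' .
\end{align}

To prove it, we insert Eq.~(\ref{fsum}) into Eq.~(\ref{D}). With $x=\Phi_{u'}$, the normal term is $2\langle x|H_0H^{-1}H_0|x\rangle$. By Eq.~(\ref{par}), we get the exact formula
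\begin{align}\label{exact}
&\Omega D=N\epsilon''+2\min_y\mathcal E(y),\notag\\
&\mathcal E(y)=\langle x-y|H_0|x-y\rangle+\langle y|H_{\rm int}|y\rangle,
\end{align}
where $y$ runs over all $N$-boson vectors.

For $\eta,\zeta\perp u$, let $Y_\eta=\eta\otimes\phi+\phi\otimes\eta$. Since $U_{ab}\phi_a\phi_b=0$, the exchange terms drop out and
\begin{align}\label{YvY}
\langle Y_\zeta|v|Y_\eta\rangle=\frac{2}{N-1}\zeta^\dag G\eta .
\end{align}
The same identity holds for $v_*$ and $G_*$. As $v$ annihilates $\phi\otimes\phi$, we have
\begin{align}
\langle\Phi_\eta|H_{\rm int}|\Phi_\eta\rangle=\binom N2\langle Y_\eta|v|Y_\eta\rangle=N\eta^\dag G\eta .
\end{align}
Choosing $y=\Phi_\eta$ in Eq.~(\ref{exact}) and minimizing over $\eta$ proves the upper bound. The last equation also gives $\mathcal G(\eta)=\eta^\dag G\eta$, so the upper bound reads $D\le D_{\rm MF}$.

\subsection{proof of the lower bound}

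The states $\Phi_\eta$ are not closed under $H$, and we must control all other $y$. We use the analog of Thomson's principle for electrical networks. If $P\ge0$ and $f$ lies in the range of $P$, completing the square gives
\begin{align}\label{dual}
\langle z|P|z\rangle\ge2{\rm Re}\langle f|z\rangle-\langle f|P^{-1}|f\rangle .
\end{align}
If one vector $f$ serves for both terms of $\mathcal E(y)$, the unknown $y$ cancels.

Let $\eta=(h_0+G_*)^{-1}h_0u'$ and $e_*=u'^\dag(h_0\!:\!G_*)u'$. By Eq.~(\ref{par}),
\begin{align}\label{eta}
&G_*\eta=h_0(u'-\eta),\qquad e_*=\eta^\dag G_*u',\notag\\
&e_*=(u'-\eta)^\dag h_0(u'-\eta)+\eta^\dag G_*\eta .
\end{align}
The two-particle state $F=v_*Y_\eta$ is symmetric, has zero total momentum, and lies in the range of $v$. Let $f_{ij}$ be the state with particles $i,j$ in $F$ and all others in $\phi$. We take $f=\sum_{i<j}f_{ij}$.

\emph{Interaction term.} Applying Eq.~(\ref{dual}) to each $v_{ij}$ with the vector $f_{ij}$ gives
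\begin{align}\label{step1}
\langle y|H_{\rm int}|y\rangle\ge2{\rm Re}\langle f|y\rangle-\binom N2\langle F|v^{-1}|F\rangle .
\end{align}

\emph{Selection rule.} We choose the sign of $I$ so that $Iu=u$. The projector $\mathcal P(\mathbf k)$ on the lowest band obeys $I\mathcal P(\mathbf k)I=\mathcal P(-\mathbf k)$, so $u'=\mathcal P'u$ is odd under $I$. Since $h_0$, $G_*$ and $v_*$ commute with inversion, $\eta$ and $F$ are odd as well.

Let $\psi_{\mathbf k}$ be the Bloch states of the lowest band. This band is nondegenerate, so $\psi_{-\mathbf k}\propto I\psi_{\mathbf k}$. Its two-boson states of zero total momentum are therefore spanned by
\begin{align}
\psi_{\mathbf k}\otimes I\psi_{\mathbf k}+I\psi_{\mathbf k}\otimes\psi_{\mathbf k}.
\end{align}
All of these are even. Hence every component of $F$ has at least one particle in an upper band.

\emph{Kinetic term.} Since $F$ is orthogonal to $\phi\otimes\phi$ and has zero momentum, we can write $F=Y_\zeta+F_2$, where $\zeta\perp u$ and both particles in $F_2$ are orthogonal to $\phi$. Equation (\ref{YvY}) gives $\zeta=G_*\eta/(N-1)$. Summing over pairs and using Eq.~(\ref{eta}),
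\begin{align}\label{f}
f=\Phi_{G_*\eta}+f_2=H_0\Phi_{u'-\eta}+f_2 .
\end{align}
The two parts have one and two particles outside $\phi$, respectively, and $H_0$ does not mix them.

Different pairs give orthogonal contributions to $f_2$, so $\|f_2\|^2=\binom N2\|F_2\|^2\le\binom N2\|F\|^2$. By the selection rule, and because $\zeta$ lies in the upper bands, $f_2$ belongs to an invariant subspace on which $H_0\ge\Delta$. Thus $f$ is in the range of $H_0$, and Eq.~(\ref{dual}) gives
\begin{align}\label{step2}
&\langle x-y|H_0|x-y\rangle\ge2{\rm Re}\langle f|x-y\rangle\notag\\
&\quad-N(u'-\eta)^\dag h_0(u'-\eta)-\binom N2\frac{\|F\|^2}{\Delta}.
\end{align}

\emph{Sum of the two terms.} The screened couplings satisfy $v_*(v^{-1}+\Delta^{-1})v_*=v_*$. By Eq.~(\ref{YvY}),
\begin{align}
\binom N2\langle F|v^{-1}+\Delta^{-1}|F\rangle=N\eta^\dag G_*\eta .
\end{align}
Equations (\ref{eta}) and (\ref{f}) also give $\langle f|x\rangle=Ne_*$. Adding Eqs.~(\ref{step1}) and (\ref{step2}), we find for every $y$
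\begin{align}
\mathcal E(y)\ge2Ne_*-Ne_*=Ne_* .
\end{align}
This completes the proof of Eq.~(\ref{main}).

\subsection{error of mean-field theory and the quantum metric}

Let $U_{\max}$ be the largest $U_{ab}$. Then $G_*\ge G/(1+U_{\max}/\Delta)$. The parallel sum is monotone and homogeneous, so Eq.~(\ref{main}) implies
\begin{align}\label{ratio}
\frac{D_{\rm MF}}{1+U_{\max}/\Delta}\le D\le D_{\rm MF}.
\end{align}
The error is set by the two-body coupling. It remains small when the mean-field energy $nU_{\max}$ is far above the gap, provided that $U_{\max}\ll\Delta$.

For a flat band, the bounds meet as $\Delta\to\infty$, and $D=2n\,u'^\dag Gu'$ exactly. If $G$ has a common value $G_2$ on the orbitals where $u'$ is nonzero, this becomes $D=2nG_2g$. This relation was found at mean-field level in Ref.~\cite{Zhang}. In the present class it has no fluctuation correction at any density.

\subsection{uniqueness of the ground state}

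A flat band may have other ground states besides $\Phi$. We can exclude them under two further conditions.

(i) The state $\phi$ occupies one orbital $s$ in each cell, and it is the only one-particle zero mode supported on the $s$ orbitals.

(ii) Every other orbital $a$ has $U_{aa}>0$, and $U_{ar}>0$ for some $s$ orbital $r$.

\emph{Then $\Phi$ is the unique ground state for $N>(M-1)\Omega$.}

Indeed, a zero-energy state $\Psi$ contains only one-particle zero modes and obeys $c_a^2\Psi=c_rc_a\Psi=0$, with $a,r$ as in (ii). On such states, each annihilation operator may be replaced by its projection on the zero modes. By (i), the projections of the orbitals $a$ span all zero modes orthogonal to $\phi$. Hence $c_r=\Omega^{-1/2}c_\phi+\lambda_r$, where $\lambda_r$ is a linear combination of the $c_a$, and
\begin{align}
c_\phi c_a\Psi=-\sqrt\Omega\,\lambda_rc_a\Psi .
\end{align}
Annihilation operators commute. Repeating this step therefore turns any amplitude $c_\phi^{N-j}c_{a_1}\cdots c_{a_j}\Psi$ with $j\ge1$ into a sum of amplitudes with $j=N$. There are only $(M-1)\Omega$ orbitals $a$, so each of these contains a factor $c_a^2$ and vanishes. Only $c_\phi^N\Psi$ survives, and $\Psi\propto\Phi$.

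\section{Application: two flat band lattices}

In this section, we apply the bounds to two models. For the second one, we also take the thermodynamic limit at a fixed twist.

\subsection{a 2D two-band model}

We place two orbitals $s,p$ on each site of a square lattice and flatten the bands of the Qi-Wu-Zhang model \cite{QWZ}:
\begin{align}
&h(\mathbf k)=\frac\Delta2\Big(1-\frac{\boldsymbol\gamma\cdot\boldsymbol\sigma}{|\boldsymbol\gamma|}\Big),\notag\\
&\boldsymbol\gamma=(\sin k_x,\ \sin k_y,\ \cos k_x+\cos k_y-1),\notag\\
&H_{\rm int}=\sum_r\Big[Un_{sr}n_{pr}+\frac{U'}2n_{pr}(n_{pr}-1)\Big],
\end{align}
with $U,U'>0$. An interaction between orbitals of opposite parity was used earlier to build solvable fermionic superconductors \cite{Chiral}.

Assumptions (A1)--(A3) hold with $I=\sigma_z$. The flat band state is purely $s$ only at $\mathbf k=0$, so the ground state is unique for $n>1$. Near this point the Bloch vector is $(1,(k_x+ik_y)/2)$, which gives $g=1/4$ in every direction. On the $p$ orbital, $h_0=\Delta$ and $G=U(N-1)/\Omega$. As $\Omega\to\infty$, Eq.~(\ref{main}) becomes
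\begin{align}\label{twoband}
\frac{n^2U\Delta}{2[\Delta+(n+1)U]}\le D\le\frac{n^2U\Delta}{2[\Delta+nU]} .
\end{align}
The two sides differ by a factor below $1+1/n$ at any coupling.

In this model $\langle[J,[H,J]]\rangle=2Ng\Delta^2(\Delta+nU)$, and the mean-field excitation gap is $\Delta+nU$. The single-mode prescription of Ref.~\cite{Zhang} then gives the right side of Eq.~(\ref{twoband}), and the left side bounds its error.

The superfluid density here is nonzero in all directions. It vanishes along one axis in Ref.~\cite{Zhang}, and Ref.~\cite{Huhtinen} finds that a 2D flat band superfluid needs three bands. The latter conclusion assumes a Hubbard repulsion and equal densities on all orbitals. Equation (\ref{twoband}) shows that two bands give a positive definite superfluid weight once these assumptions are dropped.

\subsection{the Tasaki lattice}

Our second model has short-range hopping. We take a $d$-dimensional cubic lattice of even side $L\ge4$. Each site carries an orbital $s_r$, and each bond $\ell$, directed from $r$ to $r'$ along a positive axis, carries an orbital $p_\ell$. The Hamiltonian is
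\begin{align}\label{tasaki}
&H=\sum_\ell\big(\Delta B_\ell^\dag B_\ell+U N_\ell\,p_\ell^\dag p_\ell\big),\notag\\
&B_\ell=p_\ell-\xi s_\ell^-,\qquad s_\ell^\pm=e^{iA_\ell/2}s_{r'}\pm e^{-iA_\ell/2}s_r .
\end{align}
Here $U,\xi>0$, $n_r=s_r^\dag s_r$ and $N_\ell=n_r+n_{r'}$. Both $s_\ell^+$ and $s_\ell^-$ are annihilation operators. The twist is $A_\ell=\theta/L$ on bonds along $x$ and zero on the others. Up to alternating signs, the hopping is that of Tasaki's model \cite{Tasaki}, which is the sawtooth chain for $d=1$. The interaction is a nearest-neighbor repulsion.

There are $d+1$ bands. The lowest is flat, with gap $\Delta$ and amplitudes $p_\mu=2i\xi\sin(k_\mu/2)\,s$. The condensate lies on the $s$ orbitals, $g=\xi^2$, and inversion changes the sign of the $p$ orbitals. Thus (A1)--(A3) hold. We write $E(\theta)$ for the ground state energy.

\emph{For $n\le1/2$, $E(\theta)=0$ at every twist.} Each site has a zero mode supported on that site and its $2d$ bonds. We put at most one boson in each such mode on the even sublattice. No two bosons then interact.

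\emph{For $n>1/2$, $\Phi$ is the unique ground state at $\theta=0$.} A zero-energy state obeys $B_\ell\Psi=0$, so it is determined by the amplitudes $s_{r_1}\cdots s_{r_N}\Psi$. It also obeys $s_rp_\ell\Psi=s_{r'}p_\ell\Psi=0$, which gives
\begin{align}
s_r^2\Psi=s_rs_{r'}\Psi=s_{r'}^2\Psi
\end{align}
on every bond. The lattice is connected, so all these vectors equal $s_0^2\Psi$. Moreover, $s_0^2s_r\Psi=s_r^3\Psi=s_r^2s_{r'}\Psi=s_0^2s_{r'}\Psi$. Hence an amplitude with two factors on one bond equals $s_0^N\Psi$. The sites can be covered by $\Omega/2$ bonds, so for $N>\Omega/2$ every amplitude is of this kind, and $\Psi\propto\Phi$.

On the $p$ orbitals, $h_0=\Delta$ and $G=2U(N-1)/\Omega$. For $n>1/2$ and $\Omega\to\infty$, Eq.~(\ref{main}) gives
\begin{align}\label{Dtasaki}
\frac{4\xi^2n^2U\Delta}{\Delta+(2n+1)U}\le D\le D_+\equiv\frac{4\xi^2n^2U\Delta}{\Delta+2nU}.
\end{align}
The curvature of the ground state energy at zero twist thus jumps from zero to a finite value at $n=1/2$.

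\subsection{finite twist}

So far the twist was sent to zero at fixed volume. The opposite order of limits can give a different answer because of level crossings \cite{SWZ}. We now prove that, \emph{for $n>1+2d\xi^2$ and any fixed $\theta$, every limit point of $2E(\theta)/L^{d-2}$ as $L\to\infty$ lies in the interval}
\begin{align}\label{thermo}
\big[\,\mathcal D(n-2d\xi^2)\sin^2\theta,\ \ D_+\theta^2\,\big],
\end{align}
\emph{where}
\begin{align}
\mathcal D(\nu)=\frac{4\xi^2\nu(\nu-1)U\Delta}{\Delta+(2\nu+1)U}.
\end{align}

\emph{Upper bound.} We put all particles in the zero-momentum state with $p_x=2i\tau\xi\sin(A/2)\,s$ and no other $p$ amplitude. The energy per particle is at most $\xi^2A^2[\Delta(1-\tau)^2+2nU\tau^2]$. Minimizing over $\tau$, we find for every $L$
\begin{align}\label{up}
E(\theta)\le\tfrac12L^{d-2}D_+\theta^2 .
\end{align}

\emph{Lower bound on one ring.} We drop the nonnegative terms on bonds not along $x$. This leaves $L^{d-1}$ rings. Let $H_R$ be the Hamiltonian of one ring and $N_R$ its number of $s$ particles. We label its bonds $(j,j+1)$ by $j=0,\dots,L-1$, starting from any site.

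The product $s_j^+s_j^-$ equals $e^{iA}s_{j+1}^2-e^{-iA}s_j^2$. Since $p_j-B_j=\xi s_j^-$, the following sum telescopes:
\begin{align}\label{tele}
\sum_je^{iA(2j+1)}s_j^+(p_j-B_j)=\xi(e^{2i\theta}-1)s_0^2 .
\end{align}
Taking its matrix element between any two vectors $\chi$ and $\Psi$ gives
\begin{align}
&2\xi|\sin\theta|\,|\langle\chi|s_0^2\Psi\rangle|\le\sum_j\|(s_j^+)^\dag\chi\|\,\|B_j\Psi\|\notag\\
&\qquad+\|\chi\|\sum_j\big(\|s_jp_j\Psi\|+\|s_{j+1}p_j\Psi\|\big).
\end{align}
The modes $s_\ell^\pm/\sqrt2$ are normalized, so
\begin{align}\label{mode}
s_\ell^\pm(s_\ell^\pm)^\dag\le2(N_\ell+1).
\end{align}
The Cauchy-Schwarz inequality then yields
\begin{align}
&4\xi^2\sin^2\theta\,|\langle\chi|s_0^2\Psi\rangle|^2\le\langle\chi|Z|\chi\rangle\langle\Psi|H_R|\Psi\rangle,\notag\\
&Z=\frac{2L}{U}+\frac{4N_R+2L}{\Delta}.
\end{align}
We choose $\chi=Z^{-1}s_0^2\Psi$. Since $s_0^2$ lowers $N_R$ and $Z$ increases with $N_R$, we obtain the operator inequality
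\begin{align}
H_R\ge4\xi^2\sin^2\theta\;n_0(n_0-1)\,Z^{-1}.
\end{align}
We average it over the starting site. With $\nu=N_R/L$, the average of $n_j(n_j-1)$ is at least $\nu(\nu-1)$. This gives $H_R\ge\mathcal D(\nu)\sin^2\theta/(2L)$.

The function $\mathcal D$ is convex for $\nu\ge0$, because
\begin{align}
\frac{\nu(\nu-1)}{\nu+c}=\nu-c-1+\frac{c(c+1)}{\nu+c}
\end{align}
is convex for $c>0$. Summing over the rings and using Jensen's inequality, we get
\begin{align}\label{low}
E(\theta)\ge\tfrac12L^{d-2}\,\mathcal D(n_s)\sin^2\theta,
\end{align}
where $n_s$ is the mean number of $s$ particles per cell in a normalized twisted ground state $\Psi$.

\emph{Population of the $p$ orbitals.} Fix an integer $K\ge1$, and let $\Pi$ project on $N_\ell<K$. Using $p_\ell=B_\ell+\xi s_\ell^-$ and Eq.~(\ref{mode}), we have
\begin{align}
&\|(1-\Pi)p_\ell\Psi\|^2\le K^{-1}\langle\Psi|N_\ell\,p_\ell^\dag p_\ell|\Psi\rangle,\notag\\
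&\|\Pi p_\ell\Psi\|\le\|B_\ell\Psi\|+\xi\sqrt{2K}.
\end{align}
We sum over the $d\Omega$ bonds and apply Minkowski's inequality. With $w=E(\theta)/\Omega$, the result is
\begin{align}\label{np}
n-n_s\le\frac{w}{KU}+\Big(\sqrt{w/\Delta}+\xi\sqrt{2dK}\Big)^2 .
\end{align}
By Eq.~(\ref{up}), $w\to0$ as $L\to\infty$. Taking $K=1$ gives $\liminf n_s\ge n-2d\xi^2$. Since $\mathcal D$ increases for $\nu\ge1$, Eq.~(\ref{thermo}) follows.

For $\nu=n-2d\xi^2$ we have $\nu(\nu-1)\ge n^2-(4d\xi^2+1)n$. The denominator of $\mathcal D(\nu)$ is at most $1+1/(2n)$ times that of $D_+$. Hence
\begin{align}
\frac{\mathcal D(n-2d\xi^2)}{D_+}\ge1-\frac{4d\xi^2+3/2}{n}.
\end{align}
Both orders of limits therefore give the stiffness $D_+$ up to a relative error of order $1/n$, uniformly in $U/\Delta$.

\subsection{finite compressibility}

Under (A2), the untwisted energy vanishes at all densities, so the compressibility is infinite. To make it finite, we add to Eq.~(\ref{tasaki}) the short-range repulsion
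\begin{align}
H_1=\frac{U_1}{2}\sum_r\rho_r^2,\qquad\rho_r=n_r+\frac12\sum_{\ell\ni r}p_\ell^\dag p_\ell,
\end{align}
with $U_1>0$. The ground state is then no longer known. We call its energy $E_1(\theta)$.

Since $\sum_r\rho_r=N$, we have $H_1\ge U_1Nn/2$. In the product state used for Eq.~(\ref{up}), each particle contributes to $\rho_r$ an independent number in $[0,1]$ with mean $1/\Omega$. Thus $\langle\rho_r^2\rangle\le n^2+n$ in that state, and
\begin{align}\label{comp}
E(\theta)&\le E_1(\theta)-\tfrac12U_1Nn\notag\\
&\le\tfrac12L^{d-2}D_+\theta^2+\tfrac12U_1N .
\end{align}

We now fix $G_1=nU_1$, $G_2=2nU$, $\Delta$, $\xi$ and $\theta$, and let $L,n\to\infty$ with $L^2/n\to0$. This resembles the Gross-Pitaevskii limit in which superfluidity of the ordinary Bose gas was proved \cite{LSY}. The energy per particle tends to $G_1/2$, as for a gas of compressibility $1/(nG_1)$.

In this limit $w=O(n/L^2)$, and Eq.~(\ref{np}) with $K=\lceil n/L\rceil$ gives $n_s/n\to1$. The error $U_1N/2$ in Eq.~(\ref{comp}), multiplied by $L^2/N$, equals $G_1L^2/(2n)$ and tends to zero. We apply Eq.~(\ref{comp}) at twists $\theta$ and $0$ and use Eq.~(\ref{low}). Every limit point of $L^2[E_1(\theta)-E_1(0)]/N$ then lies between
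\begin{align}
g\frac{\Delta G_2}{\Delta+G_2}\sin^2\theta\quad\text{and}\quad g\frac{\Delta G_2}{\Delta+G_2}\theta^2 .
\end{align}
Letting $\theta\to0$ last, we obtain
\begin{align}
\frac{\rho_s}{\rho}=2mg\,\frac{\Delta G_2}{\Delta+G_2}
\end{align}
for every $G_1$. This is the formula proposed in Ref.~\cite{Zhang}, now derived from the true ground state energy of a compressible flat band gas with $d+1$ bands.

\section{Conclusion}

We have turned the double commutator estimate into two-sided bounds on the exact superfluid weight. For inversion symmetric condensates on which the repulsion vanishes, mean-field theory overestimates the weight by at most a factor $1+U_{\max}/\Delta$. This holds for any number of bands, any density and any volume. The quantum metric formula becomes exact when the band gap is large.

The bounds give a two-band flat band BEC with a nonzero superfluid density in every direction of the plane. On the Tasaki lattice they give a threshold at $n=1/2$. For $n>1+2d\xi^2$, that model also keeps a nonzero stiffness at a fixed twist in the thermodynamic limit.

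Our statements concern the response to a phase twist at zero temperature, and they do not imply a nonzero critical velocity. The compressible model is controlled only for $L^2\ll n$. For a uniform on-site repulsion, as in the kagome Bose-Hubbard model, Eq.~(\ref{MF}) remains a mean-field result, and a lower bound at fixed density is left open.

\end{document}
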